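\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\geo}{\textsc{Geometric Thickness}\xspace}
\newcommand{\sge}{\textsc{Simultaneous Graph Embedding}\xspace}
\newcommand{\sstretch}{\textsc{Simple Stretchability}\xspace}

\title{Geometric Thickness of Multigraphs is \ER-Complete:\\ A Short Proof with Three Colors}
\author{Claude}
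\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A multigraph has geometric thickness at most $t$ if it can be drawn with straight edges in $t$ colors so that edges of equal color meet only in common endpoints.
F\"orster, Kindermann, Miltzow, Parada, Terziadis, and Vogtenhuber proved that recognizing these multigraphs is \ER-complete for every fixed $t\ge 30$.
Their proof modifies and colors the gadgets in Schaefer's bounded-degree version of Mn\"ev's theorem.
We give a short proof that starts from ordinary stretchability of pseudolines and has no arithmetic gadgets.
It works for every fixed $t\ge 3$.
The same construction shows that simultaneous straight-line embedding is \ER-complete for three graphs forming a sunflower.
\end{abstract}

\section{Introduction}

We give a short proof that \geo is \ER-complete for multigraphs, for every fixed number of colors from three on.
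The introduction opens with an example that contains the main idea, reviews the earlier work, and states the results.
It ends with the classical hardness theorem from which we reduce.

\paragraph{A Tangible Example.}
Follow three vertical lines until they hit a line of positive slope.
From the three hits, move horizontally to a second line of positive slope, and from there move vertically again.
The three new $x$-coordinates are an affine image of the old ones.
Now, three points $(a_i,b_i)$ with distinct $a_i$ are collinear precisely when the $b_i$ are an affine image of the $a_i$.
So if \emph{both} coordinates of each point are stored as vertical lines, then two slanted lines and three horizontal lines can check a triple of points.
Different triples can be checked at different heights.
The resulting picture needs one color for each of the three kinds of lines.

\paragraph{Historic Background.}
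A \emph{$t$-drawing} of a multigraph maps the vertices to distinct points of $\R^2$, draws each edge as a segment, and gives each edge one of $t$ colors, so that edges of equal color meet only in common endpoints.
In particular, parallel edges get different colors.
The least $t$ for which a $t$-drawing exists is the \emph{geometric thickness}, and \geo is the problem of deciding whether a given multigraph has a $t$-drawing.

Dillencourt, Eppstein, and Hirschberg~\cite{DEH00} asked for the complexity of this problem, and Durocher, Gethner, and Mondal~\cite{DGM16} proved it NP-hard for $t=2$.
F\"orster et al.~\cite{FKMPTV} proved it \ER-complete for multigraphs, first for $t=57$ and then for every fixed $t\ge30$.
Theirs is the closest earlier work, and the only earlier proof that we know of.

\paragraph{Motivation.}
In a simple arrangement of $n$ lines every two lines cross, so turning the lines into edges costs $n$ colors.
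The difficulty is to manage with a constant number.
F\"orster et al.\ start from a theorem of Schaefer~\cite{S21}, by which stretchability remains \ER-hard for pseudo-segments with at most $72$ crossings each.
To reach $30$ colors they reopen its proof, which involves a normal form for arithmetic programs, an orthogonal layout, von Staudt gadgets, transmission gadgets, and a perturbation step.
They adapt the layout and color the gadgets one by one.
They then enclose every pseudo-segment in a tunnel, put a box with blockers at every crossing, and prove that the resulting frame has a unique embedding.

In the proof below, the whole first stage is replaced by five explicit formulas for lines.
The frame is a prism, and the colors are controlled by three multiedges in total.

\subsection{Results and Related Problems}

The following theorem contains the main theorem of~\cite{FKMPTV}, which is the case $t\ge 30$.

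\begin{theorem}\label{thm:main}
For every fixed $t\ge3$, \geo is \ER-complete for multigraphs.
\end{theorem}

Besides elementary plane topology, the proof uses two published results: the \ER-hardness of stretchability in its classical, unrestricted form (Theorem~\ref{thm:mnev}), and Whitney's theorem on $3$-connected planar graphs.
It passes through the following intermediate problem.

\paragraph{Webs.}
We identify the signs $+,-$ with $+1,-1$.
A \emph{web} consists of three disjoint, finite, linearly ordered sets $\cV,\cH,\cD$, called \emph{families}, each with at least two members, and a set of \emph{tests}
$(V,H,D,s)\in\cV\times\cH\times\cD\times\{+,-\}$.
A \emph{solution} assigns
\begin{itemize}[nosep]
\item to each $V\in\cV$ a vertical line $x=x_V$, with $x_V$ strictly increasing in $V$,
\item to each $H\in\cH$ a horizontal line $y=y_H$, with $y_H$ strictly increasing in $H$, and
\item to each $D\in\cD$ a line $y=f_D(x)$ of positive slope,
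\end{itemize}
such that
\begin{equation}\label{eq:test}
s\cdot\bigl(f_D(x_V)-y_H\bigr)>0\qquad\text{for every test }(V,H,D,s).
\end{equation}
Thus a test prescribes whether $D$ passes above or below the crossing of $V$ and $H$.

A \emph{grid} assigns lines $x=x_V$, $y=y_H$, and $y=x+z_D$, where $x_V$, $y_H$, and $z_D$ increase strictly along their families, such that the three lines of every test have a common point.
We call a web \emph{tightly solvable} if some grid is the limit of a sequence of solutions, in the sense that the coefficients of the lines converge.

\begin{lemma}\label{lem:web}
From an instance of \sstretch one can compute a web $W$ in polynomial time such that:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item if the instance is positive, then $W$ is tightly solvable;
\item if $W$ has a solution, then the instance is positive.
\end{enumerate}
\end{lemma}

We derive Theorem~\ref{thm:main} from this lemma in Section~\ref{sec:thickness} and prove the lemma in Section~\ref{sec:web}.

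\paragraph{Simultaneous Graph Embedding.}
Given simple graphs $G_1,\dots,G_k$ on one vertex set, \sge asks for a placement of the vertices at distinct points in which each $G_i$, drawn with straight edges, is plane.
The graphs form a \emph{sunflower} if each edge lies in just one of them or in all of them.
The problem is known to be \ER-complete for unbounded $k$~\cite{CK15}, for $k=240$~\cite{S21}, and for $k=31$~\cite{FKMPTV}.
Section~\ref{sec:sge} lowers this number to three.

\begin{corollary}\label{cor:sge}
\sge is \ER-complete for three graphs forming a sunflower.
\end{corollary}

Two side results of~\cite{FKMPTV} do not follow from our construction.
One is the hardness of \geo for $4392$-planar multigraphs.
The other is that the $31$ graphs can be taken edge-disjoint; see also K\"unzel and Rollin~\cite{KR23} for unbounded~$k$.

\paragraph{Relation to Earlier Techniques.}
Three devices are taken from F\"orster et al.~\cite{FKMPTV}: edges of multiplicity $t$ that nothing can cross, edges of multiplicity $t-1$ that only one color can cross, and a uniquely embeddable frame that holds long edges standing for lines.
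Copying ratios by projection is classical and also underlies Schaefer's transmission gadgets~\cite{S21}.
Marking a cell of an arrangement by a point is a common device as well; see, e.g.,~\cite{MM13}.
What we add is the encoding by three families of lines, and its realization in a multigraph in which two of the families are stars.
The centers of these stars play the role of the two points at infinity.

\subsection{Existential Theory of the Reals}

An existential sentence over the reals has the form $\exists X_1,\dots,X_m\in\R\colon\Phi$, where $\Phi$ is a Boolean combination of polynomial equations and inequalities with integer coefficients.
The class \ER consists of the decision problems that have a polynomial-time many-one reduction to deciding such sentences.
It contains NP and is contained in PSPACE~\cite{C88}.
The compendium~\cite{SCM24} surveys its complete problems.

\subsection{\texorpdfstring{\ER}{ER}-hardness of \sstretch}

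Take $n\ge3$ non-vertical lines, no two parallel and no three concurrent, and number them by decreasing slope.
For each line, list the other lines in the order in which it meets them from left to right.
\sstretch asks whether $n$ given lists arise in this way.

\begin{theorem}[Mn\"ev~\cite{M88}; see also Shor~\cite{S91} and, for this formulation, {\cite[Section~4]{M14}}]\label{thm:mnev}
\sstretch is \ER-complete.
\end{theorem}

We use the standard dual form of the problem.
Write the $i$-th line as $y=b_i-a_ix$ and put $P_i=(a_i,b_i)$, so that $a_1<\dots<a_n$.
The $x$-coordinate of the crossing of lines $i$ and $j$ is the slope $m_{ij}$ of the segment $P_iP_j$.
For $i<j<k$, either $m_{ij}>m_{ik}>m_{jk}$ and $P_j$ lies above the line $P_iP_k$, or $m_{ij}<m_{ik}<m_{jk}$ and $P_j$ lies below it.
Hence the lists carry the same information as one sign $\sigma_{ijk}$ for each triple; lists that are malformed or disagree about a sign can be rejected at once.
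The instance is positive if and only if there are points $P_i=(a_i,b_i)$ with $a_1<\dots<a_n$ that \emph{realize} $\sigma$.
This means that, for all $i<j<k$, the point $P_j$ lies strictly above the line $P_iP_k$ if $\sigma_{ijk}=+$, and strictly below it if $\sigma_{ijk}=-$.

\section{Geometric Thickness is \texorpdfstring{\ER}{ER}-Complete}\label{sec:thickness}

After checking membership, we turn a web $W$ into a multigraph $G$.
We show that $G$ has a $t$-drawing if $W$ is tightly solvable (completeness), and that $W$ has a solution if $G$ has a $t$-drawing (soundness).
Together with Lemma~\ref{lem:web} and Theorem~\ref{thm:mnev}, this proves Theorem~\ref{thm:main}.

\paragraph{\ER-membership.}
Use two variables for the position of each vertex and one for the color of each edge.
Require that the positions are distinct, that each color is one of $1,\dots,t$, and that any two edges differ in color or meet only in common endpoints.
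For each pair of edges, the last condition is a quantifier-free formula of constant size.
So the sentence has polynomial size.

\paragraph{Construction.}
Fix $t\ge3$ and a web $W$; see Figure~\ref{fig:construction}.
The \emph{port} of a family $L_1<\dots<L_m$ is a path $p_0p_1\dots p_{2m+2}$ on new vertices.
For $L=L_i$ we write
\[
p_L^-=p_{2i-1},\qquad p_L=p_{2i},\qquad p_L^+=p_{2i+1}.
\]
We also create two vertices $q_\cV$ and $q_\cH$, the \emph{poles}, and a vertex $q_D$ for each $D\in\cD$.
Let $C$ be the cycle that visits, in this order,
\[
q_\cV,\quad \text{the port of }\cD,\quad \text{the port of }\cH,\quad \text{the port of }\cV,\quad \text{the $q_D$ in decreasing order of $D$},\quad q_\cH,
\]
where each port is traversed starting from its vertex $p_0$.
The multigraph $G$ has four parts.
\begin{itemize}[leftmargin=*]
\item The \emph{frame} is the prism over $C$. It consists of $C$, a disjoint copy $C'$, and the edges joining each vertex of $C$ to its copy. All its edges have multiplicity $t$.
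\item Each port has a \emph{gate}, an edge of multiplicity $t-1$ between its first and last vertex.
\item Each $V\in\cV$, $H\in\cH$, and $D\in\cD$ has a \emph{long edge} of multiplicity one, namely
\[
V=q_\cV\,p_V,\qquad H=p_H\,q_\cH,\qquad D=p_D\,q_D .
\]
We think of these edges as directed from the first vertex to the second.
\item Each test $(V,H,D,s)$ has a new vertex, its \emph{witness}. Three edges of multiplicity one, the \emph{ties}, join the witness to $p_V^{-s}$, $p_H^{s}$, and $p_D^{-s}$. A tie belongs to the family in whose port it ends.
\end{itemize}
This takes polynomial time.
For all $V$, $H$, and $D$, the ends of the three long edges appear on $C$ in the order
\begin{equation}\label{eq:order}
q_\cV,\quad p_D,\quad p_H,\quad p_V,\quad q_D,\quad q_\cH .
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\fill[black!8] (0,0) -- (90:3) arc (90:180:3) -- cycle;
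\node at (135:1.9) {$Q$};
\draw[line width=1.6pt] (0,0) circle (3);
\node at (-45:3.35) {$C$};
\draw[line width=1.4pt,gray] (76:3) .. controls (82:2.3) and (98:2.3) .. (104:3);
\draw[line width=1.4pt,gray] (166:3) .. controls (172:2.3) and (188:2.3) .. (194:3);
\draw[line width=1.4pt,gray] (199:3) .. controls (205:2.3) and (221:2.3) .. (227:3);
\draw[thick,red] (-90:3) -- (90:3);
\draw[thick,blue] (180:3) -- (0:3);
\draw[thick,green!50!black] (213:3) -- (57:3);
\coordinate (w) at (-0.27,0.27);
\draw[dashed,red] (w) -- (97:3);
\draw[dashed,blue] (w) -- (173:3);
\draw[dashed,green!50!black] (w) -- (220:3);
\foreach \a in {-90,0,57,76,83,90,97,104,166,173,180,187,194,199,206,213,220,227}
  {\fill (\a:3) circle (2pt);}
\filldraw[fill=white] (w) circle (2.4pt);
\node at (-90:3.35) {$q_\cV$};
\node at (0:3.4) {$q_\cH$};
\node at (57:3.35) {$q_D$};
\node at (88:3.33) {$p_V$};
\node at (99:3.4) {$p_V^-$};
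\node at (181:3.42) {$p_H$};
\node at (172:3.45) {$p_H^+$};
\node at (211:3.42) {$p_D$};
\node at (221:3.45) {$p_D^-$};
\node[red] at (0.25,-1.7) {$V$};
\node[blue] at (1.8,-0.25) {$H$};
\node[green!50!black] at (1.25,1.7) {$D$};
\end{tikzpicture}
\caption{A schematic view of $G$ with one member of each family and one test of sign $+$. The witness is the hollow vertex, its ties are dashed, and the gates are gray. The gates are bent for visibility, and the part of the prism outside $C$ is omitted. The region $Q$ is used in Claim~\ref{claim:test}.}
\label{fig:construction}
\end{figure}

\paragraph{Completeness.}
Suppose that some grid is a limit of solutions of $W$.
We bring the vertical and the horizontal point at infinity to the unit circle by the projective map
\[
\pi(x,y)=\frac{(x,y)}{R+x-y}.
\]
For $R>|c|$, it sends
\begin{itemize}[nosep]
\item the line $x=c$ to the line through $(0,-1)$ and $\bigl(\tfrac{c}{R+c},0\bigr)$,
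\item the line $y=c$ to the line through $(1,0)$ and $\bigl(0,\tfrac{c}{R-c}\bigr)$, and
\item the line $y=x+c$ to the line $y=x+\tfrac{c}{R-c}$.
\end{itemize}
These fractions increase with $c$ and tend to $0$ as $R\to\infty$.
Fix a large $R$.
Then the images of the grid lines cut the unit disk in chords close to its vertical, horizontal, and diagonal diameter.
We use these chords as long edges, with $q_\cV=(0,-1)$, with $q_\cH=(1,0)$, and with the $p_D$ in the southwest.
Read clockwise, their ends appear in the order prescribed by $C$.
Chords of the same family do not meet in the open disk.
The three chords of a test pass through one point near the center, and therefore no other chord passes through that point.

Now replace the grid by a solution that is sufficiently close to it.
The chords of $\cV$ and $\cH$ still end in the poles, and the order of the ends is unchanged.
The three chords of a test $(V,H,D,s)$ now bound a small triangle near the center that meets no other chord.
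If $s=+$, then by~\eqref{eq:test} this triangle lies to the left of $V$, above $H$, and below $D$.
This holds both before and after applying $\pi$, since the denominator of $\pi$ is positive on the triangle.
If $s=-$, all three sides are reversed.
In both cases the triangle lies on the same side of $V$ as $p_V^{-s}$ will, on the same side of $H$ as $p_H^{s}$, and on the same side of $D$ as $p_D^{-s}$.

Put the remaining vertices of $C$ on the circle in their proper order, so that each port occupies a short arc.
Then $C$ is a convex polygon; draw $C'$ as its image under scaling by~$2$.
Put each witness at a generic point inside its triangle.
Give the long edges and ties of $\cV$, $\cH$, and $\cD$ the colors $1$, $2$, and $3$, respectively.
Give each gate all colors except that of its family, and each frame edge all $t$ colors.

No frame edge is crossed.
The only vertices that a gate cuts off from the polygon are the inner vertices of its port, so only long edges and ties of its own family cross it.
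Finally, the long edges of one family cut the polygon into convex strips, and each strip contains exactly one odd-numbered vertex of the port.
Every tie of the family joins a witness in the interior of a strip to this vertex of the same strip.
So the ties within a strip form a plane star that avoids the long edges of the family.
We have obtained a $t$-drawing.

\paragraph{Soundness.}
Consider any $t$-drawing of $G$.
It remains a $t$-drawing when the vertices are moved slightly, so we may assume that no three vertices are collinear.
Then two edges with different pairs of ends have at most one common point, which is a common end or a proper crossing.

\paragraph*{Frame.}
We use Whitney's theorem~\cite{W32}: in all plane drawings of a $3$-connected planar graph, the faces are bounded by the same cycles.

\begin{claim}\label{claim:frame}
The frame is drawn without crossings, and all gates, long edges, and ties lie in its face bounded by $C$.
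\end{claim}
\begin{proof}
A frame edge carries all $t$ colors, so no edge crosses it.
The prism is $3$-connected, so its faces are bounded by $C$, by $C'$, and by quadrilaterals, each of which contains just two consecutive vertices of $C$.
A gate or long edge joins two non-consecutive vertices of $C$, and a witness has three neighbors on $C$.
Only the face bounded by $C$ can contain them.
\end{proof}

Let $\Delta$ be the closure of this face in the sphere $\R^2\cup\{\infty\}$.
It is a topological disk, whether or not the face is bounded.
Every gate and every long edge cuts $\Delta$ into two sides.
Since segments cross at most once, two such edges with four distinct ends cross if and only if their ends alternate on $C$.
By~\eqref{eq:order}, any two long edges of different families cross.
For a long edge $L$ and a sign $s$, we call the component of $\Delta\setminus L$ that contains $p_L^s$ \emph{side $s$} of $L$.

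\paragraph*{Gates.}
The gates serve only to prove the next claim.

\begin{claim}\label{claim:sides}
The witness of a test $(V,H,D,s)$ lies on side $-s$ of $V$, on side $s$ of $H$, and on side $-s$ of $D$.
\end{claim}
\begin{proof}
The gate of a family $\cF$ misses exactly one color $c_\cF$, and every edge that crosses the gate has this color.
In particular, the long edges of $\cF$ do.
Since long edges of different families cross, the three colors $c_\cF$ are distinct.

Each gate cuts off from $\Delta$ a \emph{pocket}, bounded by the gate and its port.
The gates do not cross, so the three pockets are disjoint.
If the witness lay in a pocket, its tie to another port would cross two gates and so have two different colors.
Hence it lies in no pocket, and its tie to the port of $\cF$ crosses the gate of $\cF$.
This tie has color $c_\cF$ and thus crosses no long edge of $\cF$.
The claim follows, because the ties end in $p_V^{-s}$, $p_H^s$, and $p_D^{-s}$.
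\end{proof}

\paragraph*{Tests.}
Next we translate the position of a witness into an order of crossings.

\begin{claim}\label{claim:test}
Let $(V,H,D,s)$ be a test. The directed edge $V$ crosses $H$ strictly before $D$ if $s=+$, and strictly after $D$ if $s=-$.
\end{claim}
\begin{proof}
The edges $V$ and $H$ cross once, so $\Delta\setminus(V\cup H)$ has four components, one for each choice of sides.
Let $Q$ be the component that contains the witness.
By Claim~\ref{claim:sides} and~\eqref{eq:order}, it meets $C$ in the open arc from $p_H$ to $p_V$ if $s=+$, and in the open arc from $q_\cH$ to $q_\cV$ if $s=-$.
In both cases this arc lies on side $s$ of $D$ and contains no end of $D$.
The witness lies on side $-s$ of $D$.
Since $Q$ is connected, $D$ passes through $Q$.

Neither end of $D$ is in $Q$.
Following $D$ from a point of $Q$ in both directions, we therefore leave $Q$ at two distinct points of $V\cup H$.
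As $D$ meets each of $V$ and $H$ only once, one of these points lies in $V\setminus H$.
The part of $V$ that borders $Q$ is the part after its crossing with $H$ if $s=+$, and the part before that crossing if $s=-$.
\end{proof}

\paragraph*{Coordinates.}
It remains to send the poles back to infinity.

\begin{claim}\label{claim:solution}
The web $W$ has a solution.
\end{claim}
\begin{proof}
By~\eqref{eq:order}, the long edges of $\cH$ and $\cD$ start on side $-$ of every $V\in\cV$.
If $V<V'$, then $V'$ lies on side $+$ of $V$, apart from the pole.
So the long edges of $\cH$ and $\cD$ cross those of $\cV$ in increasing order.
For the same reason, the long edges of $\cV$ and $\cD$ cross those of $\cH$ in increasing order.

Apart from its pole, each long edge of $\cV\cup\cH$ lies in an open half-plane bounded by the line $q_\cV q_\cH$.
Every $V$ crosses every $H$, so this is the same half-plane $U$ for all of them.
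Apply a projective map that sends $q_\cV$ to the vertical and $q_\cH$ to the horizontal point at infinity.
The line that goes to infinity is $q_\cV q_\cH$, so segments in $U$ are mapped to segments, and the order of points along them is preserved.

Each $V$ now lies on a line $x=x_V$ and each $H$ on a line $y=y_H$.
By the first paragraph, $x_V$ is strictly monotone in $V$ and $y_H$ is strictly monotone in $H$.
After reflecting the axes if necessary, both are increasing.
By the first paragraph again, $y$ increases along every $V$, and both $x$ and $y$ increase along the image of $D\cap U$ for every $D$.
Here we use that $\cV$ and $\cH$ have at least two members.
So the image of $D\cap U$ lies on a line $y=f_D(x)$ of positive slope.
The edge $V$ meets $H$ at height $y_H$ and $D$ at height $f_D(x_V)$, so Claim~\ref{claim:test} is exactly~\eqref{eq:test}.
\end{proof}

This proves soundness, and with it Theorem~\ref{thm:main}.

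\section{Sunflower \sge}\label{sec:sge}

We prove Corollary~\ref{cor:sge}. Membership in \ER is shown as before.
For hardness, take the construction of Section~\ref{sec:thickness}, delete the gates, and forget the multiplicities.
For each family $\cF$, let $G_\cF$ consist of the frame and the long edges and ties of $\cF$.
These three simple graphs form a sunflower.

If $W$ is tightly solvable, the drawing from the completeness proof is a simultaneous embedding.
Conversely, take a simultaneous embedding and perturb it so that no three vertices are collinear.
The frame lies in all three graphs, so it is uncrossed, and Claim~\ref{claim:frame} holds.
No tie crosses a long edge of its own family, so Claim~\ref{claim:sides} holds.
The proofs of Claims~\ref{claim:test} and~\ref{claim:solution} do not use the gates, so $W$ has a solution.
Lemma~\ref{lem:web} and Theorem~\ref{thm:mnev} finish the proof.

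\section{Three Families of Lines Suffice}\label{sec:web}

We now prove Lemma~\ref{lem:web}.
Let $\sigma$ be an instance of \sstretch in dual form, and let $T_1,\dots,T_N$ be the three-element subsets of $\{1,\dots,n\}$.
For $T_r=\{i<j<k\}$ put
\[
s_{r,i}=s_{r,k}=\sigma_{ijk},\qquad s_{r,j}=-\sigma_{ijk}.
\]

\begin{observation}\label{obs:separate}
Points $P_i=(a_i,b_i)$ with $a_1<\dots<a_n$ realize $\sigma$ if and only if there are affine functions $\ell_1,\dots,\ell_N\colon\R\to\R$ such that
\begin{equation}\label{eq:separate}
s_{r,i}\cdot\bigl(\ell_r(a_i)-b_i\bigr)>0\qquad\text{for all $r$ and all $i\in T_r$.}
\end{equation}
\end{observation}
\begin{proof}
Let $T_r=\{i<j<k\}$ and, by symmetry, $\sigma_{ijk}=+$.
Then~\eqref{eq:separate} asks for a line that passes above $P_i$ and $P_k$ and below $P_j$.
If such a line exists, then $P_j$ lies above the segment $P_iP_k$.
Conversely, if $P_j$ lies above this segment, raise the line $P_iP_k$ slightly.
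\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2.6,font=\small]
\foreach \a/\n in {0.2/i,0.45/j,0.8/k}{
  \draw[red] (\a,-0.15) -- (\a,1.1);
  \node[below] at (\a,-0.15) {$A_{\n}$};
  \draw[red] (1+\a,-0.15) -- (1+\a,1.1);
  \node[below] at (1+\a,-0.15) {$B_{\n}$};
  \draw[blue] (-0.1,\a) -- (2.1,\a);
  \node[left] at (-0.1,\a) {$H_{r,\n}$};
}
\draw[thick,green!50!black] (0,0) -- (1,1) node[above] {$D_r$};
\draw[thick,green!50!black] (1,0) -- (2,1) node[above] {$D'_r$};
\foreach \a in {0.2,0.45,0.8}{
  \filldraw[fill=white] (\a,\a) circle (0.8pt);
  \filldraw[fill=white] (1+\a,\a) circle (0.8pt);
}
\end{tikzpicture}
\caption{The six tests of the triple $T_r=\{i<j<k\}$, shown in the grid. The other triples use the same two bundles of vertical lines at other heights.}
\label{fig:web}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:web}]
The families of $W$ are
\begin{align*}
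\cV&:\quad A_1<\dots<A_n<B_1<\dots<B_n,\\
\cH&:\quad H_{r,i}\ \text{ for $1\le r\le N$ and $i\in T_r$, ordered lexicographically},\\
\cD&:\quad D'_1<D_1<D'_2<D_2<\dots<D'_N<D_N .
\end{align*}
For each $r$ and each $i\in T_r$ there are two tests (see Figure~\ref{fig:web}):
\[
(A_i,\,H_{r,i},\,D_r,\,s_{r,i})\qquad\text{and}\qquad(B_i,\,H_{r,i},\,D'_r,\,-s_{r,i}).
\]
This web has $O(n^3)$ members and tests, and it can be computed in polynomial time.

(a) Take points that realize $\sigma$, with the $x$-axis translated and scaled so that $0<a_1<\dots<a_n<1$, and take $\ell_1,\dots,\ell_N$ from Observation~\ref{obs:separate}.
For $\varepsilon\ge0$ consider the lines
\begin{align*}
A_i&:\ x=a_i, & D_r&:\ y=x+2r+\varepsilon\,\ell_r(x),\\
B_i&:\ x=1+a_i+\varepsilon\, b_i, & D'_r&:\ y=x+2r-1,\\
H_{r,i}&:\ y=2r+a_i+\tfrac{\varepsilon}{2}\bigl(\ell_r(a_i)+b_i\bigr).
\end{align*}
For both tests that involve $H_{r,i}$, the left side of~\eqref{eq:test} equals
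$\tfrac{\varepsilon}{2}\,s_{r,i}\bigl(\ell_r(a_i)-b_i\bigr)$.
For $\varepsilon=0$ this vanishes, the lines of $\cD$ have slope one, and all three families are in strictly increasing order.
So we have a grid.
For small $\varepsilon>0$, the orders of $\cV$ and $\cH$ persist, the slopes stay positive, and all tests hold by~\eqref{eq:separate}.
Thus the grid is a limit of solutions.

(b) Given a solution, put $a_i=x_{A_i}$ and $b_i=x_{B_i}$, so that $a_1<\dots<a_n$.
Let $y=f_r(x)$ and $y=g_r(x)$ be the lines assigned to $D_r$ and $D'_r$.
Adding the inequalities~\eqref{eq:test} for the two tests that involve $H_{r,i}$ gives
\[
s_{r,i}\cdot\bigl(f_r(a_i)-g_r(b_i)\bigr)>0 .
\]
Since $g_r$ is strictly increasing, the affine functions $\ell_r=g_r^{-1}\circ f_r$ satisfy~\eqref{eq:separate}.
By Observation~\ref{obs:separate}, the points $(a_i,b_i)$ realize $\sigma$.
\end{proof}

\section{Conclusion}

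A multigraph has a $1$-drawing exactly when it is simple and planar.
So after Theorem~\ref{thm:main}, only one value of $t$ is left for multigraphs.

\begin{question}
Is \geo \ER-hard for multigraphs and $t=2$?
\end{question}

Our construction does not reach this case, because the three long edges of a test cross pairwise.
It also depends on parallel edges, both in the frame and in the gates.

\begin{question}
Is \geo \ER-hard for simple graphs?
\end{question}

Both questions were already raised by F\"orster et al.~\cite{FKMPTV}.

\end{document}
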